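\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\def\les{\lesssim}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\bX{\mathbf{X}}
\def\bY{\mathbf{Y}}
\def\bK{\mathbf{K}}
\def\ba{\mathbf{a}}
\def\sU{\mathsf{U}}
\def\sV{\mathsf{V}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Sharp thresholds for the quadratic D-NLS equation]{Sharp regularity thresholds for the quadratic derivative NLS equation with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Schr\"odinger systems with a general quadratic derivative nonlinearity in dimensions $n\ge2$. Bejenaru and Tataru proved local well-posedness for large data with $s>\frac n2$ derivatives in $L^2$ and summable decay along lines. We extend their theorem to a scale of modulation type spaces and find the sharp regularity threshold in each of them. For localized Sobolev data the threshold is $\frac{n-1}2$. For $n\ge3$ our spaces come arbitrarily close to scaling.
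\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the local theory for semilinear Schr\"odinger systems
\[
iu_t-\Delta u=P(u,\bar u,\nabla u,\nabla\bar u),\qquad u:\R\times\R^n\to\C^m,
\]
where $P$ is a polynomial vanishing to second order at the origin. Kenig, Ponce and Vega~\cite{KPV} solved this problem for large smooth data; see also Chihara~\cite{Ch}. When $P$ has quadratic terms their data must also decay. The reason goes back to Mizohata~\cite{Mi}: the equation $iv_t-\Delta v=b(x)\cdot\nabla v$ is well-posed in $L^2$ only if
\[
\sup_{x\in\R^n,\ |e|=1,\ R>0}\Big|\operatorname{Re}\int_0^R b(x+re)\cdot e\,dr\Big|<\infty .
\]
For a quadratic nonlinearity $b$ is linear in the solution, and no $H^s$ norm controls its line integrals.

We consider the two quadratic problems
\begin{align}
iu_t-\Delta u&=B(u,\nabla u),& u(0)&=u_0,\label{E1}\\
iu_t-\Delta u&=B(\nabla u,\nabla u),& u(0)&=u_0.\label{E2}
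\end{align}
Here $B$ is any real-bilinear form with constant coefficients, so either factor may be conjugated. The scaling exponents are $s_c=\frac n2-1$ and $s_c=\frac n2$ respectively.

For dyadic $\lambda\ge1$ let $\cQ_\lambda$ be the set of closed dyadic cubes of side $\lambda$, and let $\cQ_\lambda(\ell)$ consist of those which meet a line $\ell$. With $S_\lambda$ the Littlewood--Paley projections, the space $\cD H^s$ of \cite{BT} has the norm
\[
\|f\|_{\cD H^s}^2=\sum_\lambda\lambda^{2s}\Big(\sup_\ell\sum_{Q\in\cQ_\lambda(\ell)}\|S_\lambda f\|_{L^2(Q)}\Big)^2 .
\]
The following theorem extended a two dimensional small data result of Bejenaru~\cite{B2}.

\begin{theorem}[Bejenaru--Tataru~\cite{BT}]\label{tBT}
For $n\ge2$ and $s>s_c+1$, the problems \eqref{E1} and \eqref{E2} are locally well-posed in $\cD H^s$, with lifespan $e^{-C\|u_0\|_{\cD H^s}}$ and Lipschitz dependence on the data.
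\end{theorem}

To our knowledge this has remained the lowest regularity result for general $B$ without symmetry assumptions. For $n=2$ and small data with one additional angular derivative, Bejenaru~\cite{B1} reached $s>s_c$. The large data theories of Marzuola, Metcalfe and Tataru~\cite{MMT} and of Pineau and Taylor~\cite{PT} cover quasilinear equations, but need $s>\frac n2+2$ for \eqref{E1}. In one dimension, Kondo and Okamoto~\cite{KO2} have characterized the nonlinearities for which no decay is needed.

We show that the exponent in Theorem~\ref{tBT} is sharp in $\cD H^s$, and that it can nevertheless be lowered by measuring wave packets differently. Let $\varphi\in C_c^\infty((-1,1)^n)$ be a real even tensor product whose integer translates sum to one. Set
\[
f_\xi=\varphi(D-\xi)f\quad(\xi\in\Z^n),\qquad \cA_\lambda=\{\xi\in\Z^n:\lambda\le\jb\xi<2\lambda\}.
\]
Feichtinger's modulation space $M^s_{p,q}$ has the norm $\|\jb\xi^s\|f_\xi\|_{L^p}\|_{l^q}$, see \cite{F}. We define a version with decay along lines by
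\[
\|f\|_{\cD M^s_{p,q}}^q=\sum_\lambda\lambda^{sq}\sup_\ell\sum_{\xi\in\cA_\lambda}\Big(\sum_{Q\in\cQ_\lambda(\ell)}\|f_\xi\|_{L^p(Q)}\Big)^q .
\]
Throughout the paper we assume that
\begin{equation}\label{pq}
n\ge2,\qquad 1\le p\le2\le q<\infty,\qquad q\le2p\ \text{ if }n=2,
\end{equation}
and $Z^s$ denotes any one of the spaces
\begin{equation}\label{three}
\cD M^s_{p,q},\qquad M^s_{1,q}\ \ (p=1),\qquad \cD H^s\ \ (p=q=2).
\end{equation}
The first contains the other two. Writing $S_{\le N}=\chi(D/N)$, where $\chi\in C_c^\infty$ equals one on the unit ball, we set
\[
s_{p,q}=\frac{n-1}{q'}+\frac1{p'},\qquad
\mathfrak m(f)=\sup_{N\ge1}\sup_\ell\int_\ell|S_{\le N}f|\in[0,\infty].
\]
The main theorem is the following.

\begin{theorem}\label{tmain}
Assume \eqref{pq} and let $s>s_{p,q}$. There is $C>0$ with the following property. Let $M\ge2$ and $0\le\Gamma\le\infty$. If $\|u_0\|_{Z^s}\le M$ and $\mathfrak m(u_0)\le\Gamma$, then \eqref{E1} has a solution
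\[
u\in C([0,T];Z^s),\qquad T=M^{-C}e^{-C\min\{\Gamma,\,M^C\}}.
\]
It is unique in the space $X^s$ of Section~\ref{spaces}, and it is a Lipschitz function of $u_0$ on this set of data. The same holds for \eqref{E2} with $(u,\nabla u)$ in place of $u$, that is, for data in $Z^{s+1}$.
\end{theorem}

The choice $\Gamma=\infty$ covers all data in $Z^s$, and for small data one can take $T=1$. We have $s_{2,2}=\frac n2$, and $\mathfrak m(f)\les\|f\|_{\cD H^s}$ for $s>\frac n2$ by \cite[Section 5]{BT}. Thus Theorem~\ref{tBT} is the case $Z^s=\cD H^s$, with uniqueness understood in the iteration space, as in the proof in \cite{BT}. The case $p=1$ gains half a derivative in all dimensions, and almost a full derivative for $n\ge3$.

\begin{corollary}\label{cor}
a) Let $s>\frac{n-1}2$, $r>\frac n2$ and $\|\jb x^ru_0\|_{H^s}\le M$, where $M\ge2$. Then \eqref{E1} has a solution in $C([0,e^{-CM}];H^s)$, which depends on $u_0$ in a Lipschitz manner.

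b) Let $n\ge3$ and $\sigma>0$. Then Theorem~\ref{tmain} applies to every compactly supported $u_0$ with $|\hat u_0(\xi)|\les\jb\xi^{1-n-\sigma}$.
\end{corollary}

\begin{proof}
For (a), the bound $\|f_\xi\|_{L^1}\les\|\jb x^rf_\xi\|_{L^2}$ and almost orthogonality give $\jb x^{-r}H^s\subset M^s_{1,2}\subset H^s$. The trace theorem on lines gives $\mathfrak m(u_0)\les M$. In (b) the derivatives of $\hat u_0$ obey the same bound as $\hat u_0$. Hence $u_0\in M^s_{1,q}$ for $s<n-1+\sigma-\frac nq$, and this exceeds $s_{1,q}$ once $q>1/\sigma$.
\end{proof}

Part (b) includes $|x|^{\sigma-1}\chi(x)$ for $0<\sigma<1$. This function is not in $H^{s_c+\sigma}$, and $|x|^{-1}$ is scale invariant. The next result shows that the thresholds cannot be lowered.

\begin{theorem}\label{tsharp}
Consider the scalar equation $iu_t-\Delta u=u\,\partial_1u$. Assume \eqref{pq}, and let $s<s_{p,q}<s_1$ and $0<\sigma<1$. There is a Schwartz function $u_0$ with $\|u_0\|_{Z^s}\le\sigma$ for which no solution $u\in X^{s_1}$ on $[0,\sigma]$ satisfies $\sup_t\|u(t)\|_{Z^s}\le\sigma^{-1}$.

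For $s<\frac{n-1}2$ and any $r\ge0$, the same holds with the data measured in $\jb x^{-r}H^s$ and the solution in $H^s$.
\end{theorem}

For $\cD H^s$ this proves the sharpness expected in \cite{B2,BT}. We do not treat the endpoint $s=s_{p,q}$. For $n=2$ we do not reach scaling, so the result of \cite{B1} is not contained in ours.

The exponent $s_{p,q}$ comes from two applications of H\"older's inequality. A fast wave resonates with about $\mu^{n-1}$ of the unit frequency cubes at frequency $\mu$. For each of them it meets about $\mu$ wave packets while crossing a spatial cube of side $\mu$.

From \cite{B2,BT} we take the decay structure, the use of unit scale wave packets with time dependent amplitudes, and the idea of placing the low frequencies of the data in the linear operator. Two parts of the argument are different. First, we replace the $V^2$ amplitudes of \cite{BT} by sums of modulated $W^{1,1}$ amplitudes. After an integration by parts in time, as in the normal form method \cite{Sh}, the bilinear estimate becomes an estimate for positive operators, which is not tied to $L^2$. Second, we do not rescale, since dilations act badly on $M^s_{1,q}$. We solve instead a transport system for all the amplitudes at once, with an exponential weight along the flow in the spirit of \cite{Doi,KPV}. For earlier uses of modulation spaces in nonlinear Schr\"odinger equations see \cite{BO}, and \cite{WHH} for small data and derivative nonlinearities of higher degree.

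\section{Frequency splitting and the perturbative argument}\label{pert}

We write $s_0=s_{p,q}$ and $\delta=(s-s_0)/2$, and we work on $[0,T]$ with $T\le1$. Constants depend only on $n,p,q,s,B$ and on the order of any derivatives taken. Set
\[
L=i\partial_t-\Delta,\quad L^{-1}F=-i\int_0^te^{-i(t-t')\Delta}F(t')\,dt',\quad \cB(u,v)=L^{-1}B(u,\nabla v).
\]
A solution of \eqref{E1} means a solution of $u=e^{-it\Delta}u_0+\cB(u,u)$.

We split the data at two frequencies. For a small constant $c_0$, chosen in Section~\ref{linear}, let
\[
N_0=(M/c_0)^{1/\delta},\quad a_0=S_{\le N_0}u_0,\quad \Gamma_0=\sup_\ell\int_\ell|a_0|,\quad \Theta=Me^{\Gamma_0}.
\]
Let $N\ge\max\{N_0,\Theta\}$. We keep $a_0$ fixed in time and transport the intermediate frequencies along the Hamilton flow:
\[
b_\eta=e^{-ix\cdot\eta}(S_{\le N}u_0-a_0)_\eta,\qquad
a_1=\sum_{\eta\in\Z^n}e^{i(x\cdot\eta+t|\eta|^2)}b_\eta(x+2t\eta).
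\]
Then $a=a_0+a_1$ satisfies $a(0)=S_{\le N}u_0$. To make the remaining frequencies small, we replace the weight $\lambda^s$ in the $Z^s$ norm by
\[
\omega(\lambda)=\lambda^{s-\delta}+N^{-\delta}\lambda^s .
\]
The resulting norm $\|\cdot\|_Z$ satisfies $N^{-\delta}\|f\|_{Z^s}\les\|f\|_Z\les\|f\|_{Z^s}$.

\begin{proposition}\label{plow}
We have $\Gamma_0\le M^C$, $\|u_0-a(0)\|_Z\les N^{-\delta}M$ and
\[
\|a(t)\|_Z+\|La(t)\|_Z+\|B(a,\nabla a)(t)\|_Z\les N^C .
\]
\end{proposition}

The solution space $X$ is built from the same weight $\omega$. As a set it does not depend on $N$, and this set is the space $X^s$ of Theorem~\ref{tmain}.

\begin{proposition}\label{pX}
The Banach space $X$ satisfies
\begin{gather*}
\sup_t\|u(t)\|_Z\les\|u\|_X,\\
\|e^{-it\Delta}f+L^{-1}F\|_X\les\|f\|_Z+T\sup_t\|F(t)\|_Z .
\end{gather*}
It is stable under restriction to a subinterval, translated to start at $0$. Moreover $e^{-it\Delta}f\in C([0,T];Z)$ for $f\in Z$.
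\end{proposition}

The two main estimates are the following. The first concerns the linearization around $a$, namely $\cK v=\cB(a,v)+\cB(v,a)$.

\begin{theorem}\label{tlin}
There are constants $C_0,C$ such that for $T\le N^{-C}$ the operator $I-\cK$ is invertible on $X$, with
\[
\|(I-\cK)^{-1}\|_{X\to X}\le\Theta^{C_0}.
\]
The inverse preserves every closed subspace which is preserved by $\cK$.
\end{theorem}

\begin{theorem}\label{tbil}
For $u,v\in X$ we have
\[
\|\cB(u,v)\|_X\les\|u\|_X\|v\|_X .
\]
Moreover $\cB(u,v)\in C([0,T];Z)$, and its $X$ norm on $[0,T']$ tends to zero as $T'\to0$.
\end{theorem}

These results imply Theorem~\ref{tmain} as follows. The function $v=u-a$ must solve
\begin{equation}\label{fix}
v=(I-\cK)^{-1}\big(f+\cB(v,v)\big),
\end{equation}
where
\[
f=e^{-it\Delta}(u_0-a(0))+L^{-1}\big(B(a,\nabla a)-La\big).
\]
Propositions~\ref{plow} and \ref{pX} give $\|f\|_X\les N^{-\delta}M+TN^C$. Take $N=\Theta^{C_1}$ and $T\le N^{-C_2}$, with first $C_1$ and then $C_2$ large. Then $\|f\|_X\ll\Theta^{-2C_0}$, and the right side of \eqref{fix} is a contraction on the ball of radius $r_0=c\,\Theta^{-C_0}$ in $X$. Since $\Gamma_0\le\min\{\Gamma,M^C\}$, this gives a solution with the stated lifespan. It is continuous in $Z$ by Proposition~\ref{pX} and Theorem~\ref{tbil}. For small data one simply takes $a=0$ and $N=T=1$.

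If $\tilde u\in X$ is any solution with the same data, then
\[
\tilde u-a=e^{-it\Delta}(u_0-a(0))-L^{-1}La+\cB(\tilde u,\tilde u).
\]
By Theorem~\ref{tbil} this has norm at most $r_0$ on some interval $[0,T']$. The contraction argument applies there too, so $\tilde u=u$ on $[0,T']$. Restarting at the last time of agreement proves uniqueness.

The same function $a$ can be used for all data $\tilde u_0$ with $\|\tilde u_0-u_0\|_{Z^s}\le N^{-\delta}$. Then \eqref{fix} gives
\[
\sup_t\|u(t)-\tilde u(t)\|_{Z^s}\les N^\delta\Theta^{C_0}\|u_0-\tilde u_0\|_{Z^s}.
\]
The constant is bounded on the set of data in Theorem~\ref{tmain}. That set is convex, so the Lipschitz bound holds on all of it.

The construction also has an invariance property:
\begin{itemize}
\item[(I)] Suppose that a closed subspace $X'\subset X$ contains $a$ and $e^{-it\Delta}u_0$, and is preserved by $u\mapsto\cB(u,u)$. Then the solution lies in $X'$.
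\end{itemize}
Indeed, $\cK$ preserves $X'$ by polarization, and $f=e^{-it\Delta}u_0-a+\cB(a,a)\in X'$, so the iteration stays in $X'$.

Finally, to treat \eqref{E2} we solve the system
\[
Lu=B(w,\nabla u),\qquad Lw=\nabla B(w,w),\qquad (u,w)(0)=(u_0,\nabla u_0),
\]
which is of type \eqref{E1}. Since $a(t)$ is a scalar Fourier multiplier applied to the data, (I) applies to $X'=\{w=\nabla u\}$. Hence $u$ solves \eqref{E2}. Conversely, a solution of \eqref{E2} with $(u,\nabla u)\in X$ solves this system, which gives uniqueness.

\section{The function spaces}\label{spaces}

Fix $\e>0$ with $5\e<\delta$ and $3\e<1/q$. We write $\lambda_\xi=\lambda$ for $\xi\in\cA_\lambda$. Modulations are indexed by the set
\[
J=\{0\}\cup\{(\Lambda,k):\ \Lambda\ge1\text{ dyadic},\ k\in\Z\setminus\{0\}\}.
\]
We set $\sigma_0=0$ and $\rho_\lambda(0)=1$. For $j=(\Lambda,k)$ we set
\[
\sigma_j=\Lambda k,\qquad \rho_\lambda(j)=|k|^{\frac1{q'}+2\e}\max\{\Lambda/\lambda,\lambda/\Lambda\}^{2\e}.
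\]
Then, uniformly in $\lambda$,
\begin{equation}\label{rho}
\sum_{j\in J}\big(\jb{\sigma_j/\lambda}^\e\rho_\lambda(j)^{-1}\big)^{q'}\les1 .
\end{equation}

Let $F=(F_{\xi,j})$ be a family of functions on $\R^n$ indexed by $\Z^n\times J$. For a collection $\cP$ of cubes we write
\[
\|f\|_\cP=\sum_{P\in\cP}\|f\|_{L^p(P)},\qquad
\|F\|_{\lambda,\cP}=\big\|\rho_\lambda(j)\|F_{\xi,j}\|_\cP\big\|_{l^q(\cA_\lambda\times J)} .
\]
In the three cases of \eqref{three} we define $\|F\|_\lambda$ to be, respectively,
\begin{equation}\label{norms}
\sup_\ell\|F\|_{\lambda,\cQ_\lambda(\ell)},\qquad \|F\|_{\lambda,\cQ_\lambda},\qquad \sup_\ell\sum_{Q\in\cQ_\lambda(\ell)}\|F\|_{\lambda,\{Q\}} .
\end{equation}
The first of these is bounded by each of the other two. We call $\cP\subset\cQ_\lambda$ \emph{admissible} if it occurs in the relevant expression: it is some $\cQ_\lambda(\ell)$, all of $\cQ_\lambda$, or a single cube, respectively. By $\tilde\cP$ we denote the cubes of $\cQ_\lambda$ within distance $C\lambda$ of a cube of $\cP$. Finally,
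\[
\|F\|_E^q=\sum_\lambda\omega(\lambda)^q\|F\|_\lambda^q .
\]
A family indexed by $\xi$ alone is placed at $j=0$.

Tails are handled by the majorant $f^*=|f|*\jb\cdot^{-d_0}$, with $d_0$ large. It satisfies
\begin{equation}\label{star}
f^*(y+z)\les\jb z^{d_0}f^*(y).
\end{equation}
If the spectrum of $f$ lies in $[-2,2]^n$, then $\partial^\gamma f$ is the convolution of $f$ with a fixed Schwartz function, so $|\partial^\gamma f|\les f^*$. By \eqref{star}, the integral of $f^*$ over a line is controlled by its integral over the unit neighborhood of the line. That neighborhood meets a cube of side $\mu$ in measure $O(\mu)$. Hence for any line $\ell$ and any Borel set $S$,
\begin{equation}\label{line}
\int_{\ell\cap S}f^*\les\mu^{\frac1{p'}}\sum_{Q\in\cQ_\mu,\ \operatorname{dist}(Q,S)\le1}\|f^*\|_{L^p(Q)} .
\end{equation}

\begin{lemma}\label{lE}
a) Let $\eta\in\Z^n$, $R\ge1$ and $|z_\xi|\le R\jb\xi$. Then the family $F_{\xi+\eta,j}(\cdot+z_\xi)$ has $E$ norm $\les(R\jb\eta)^C\|F\|_E$.

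b) We have $\|F^*\|_\lambda\les\|F\|_\lambda$ and $\|(\sum_j|F_{\xi,j}|)_\xi\|_\lambda\les\|F\|_\lambda$.

c) If $\cP\subset\cQ_\lambda$ is admissible and $\lambda'\approx\lambda$, then $\|F\|_{\lambda',\tilde\cP}\les\|F\|_{\lambda'}$.

d) Let $\mu\les\lambda$. If $\|F\|_{\mu,\cP}\le\|G\|_{\lambda,\tilde\cP}$ for all admissible $\cP\subset\cQ_\lambda$, then $\|F\|_\mu\les(\lambda/\mu)^{1/p'}\|G\|_\lambda$.
\end{lemma}

\begin{proof}
The $R\lambda$ neighborhood of a cube of $\cQ_\lambda$ is covered by $O(R^n)$ cubes. The cubes within distance $R\lambda$ of a line belong to $O(R^{n-1})$ collections $\cQ_\lambda(\ell')$. Passing between two cube sizes costs a power of their ratio. These facts give (a) and (c).

The first bound in (b) follows by integrating the translation bound at fixed $\lambda$. The second follows from H\"older's inequality and \eqref{rho}. For (d), a cube of $\cQ_\lambda$ meets $O(\lambda/\mu)$ cubes of $\cQ_\mu(\ell)$, and we apply H\"older's inequality to the sum over these. In the third case of \eqref{norms} this step uses $p=q=2$.
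\end{proof}

In all three cases $\|f\|_Z\approx\|(f_\xi)\|_E$. Only $\cD H^s$ needs an argument. Let $\chi_Q$ have spectrum in the unit ball, be at least one on $Q$, and decay rapidly away from $Q$. Almost orthogonality gives $\|S_\lambda f\|_{L^2(Q)}^2\les\sum_{\jb\xi\approx\lambda}\|\chi_Qf_\xi^*\|_{L^2}^2$. The converse follows from Bessel's inequality $\sum_\xi|h_\xi|^2\les(|h|^2)^*$, applied to $h=S_\lambda f$.

The same orthogonality on unit cubes, with H\"older's inequality in $\xi$, shows that $Z$ embeds in the uniformly local space $H^{1/2}_{\rm uloc}$. Indeed, by \eqref{pq},
\[
s_0-n\Big(\frac12-\frac1q\Big)=\frac n2-1+\frac1q+\frac1{p'}\ge\frac12 .
\]
Thus $B(f,\nabla h)$ is a tempered distribution which depends continuously on $f,h\in Z$. If the spectrum of $f$ lies in $\{|\xi|\le R\}$ with $R\ge1$, then $|(fh)_\zeta|\les\|f\|_{L^\infty}\sum_{|\xi-\zeta|\les R}h_\xi^*$. Lemma~\ref{lE} then gives
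\begin{equation}\label{mult}
\|fh\|_Z+\|f\bar h\|_Z\les R^C\|f\|_{L^\infty}\|h\|_Z .
\end{equation}

We turn to functions of space and time. A family of amplitudes $V_{\xi,j}(t,y)$ generates the sum of wave packets
\[
\Sigma V=\sum_{\xi,j}e^{i(x\cdot\xi+t|\xi|^2+t\sigma_j)}V_{\xi,j}(t,x+2t\xi).
\]
Direct computation gives
\begin{equation}\label{LS}
L\Sigma V=\Sigma\big((i\partial_t-\sigma_j-\Delta)V\big),\qquad \nabla\Sigma V=\Sigma\big((i\xi+\nabla)V\big).
\end{equation}
For amplitudes which are absolutely continuous in $t$ we set
\begin{equation}\label{br}
[V]_{\xi,j}(y)=|V_{\xi,j}(0,y)|+\int_0^T\big(|\partial_tV_{\xi,j}|+1_{j\ne0}\lambda_\xi|V_{\xi,j}|\big)(t,y)\,dt .
\end{equation}
This dominates $\sup_t|V_{\xi,j}(t,y)|$. We define Banach spaces of families by
\[
\|V\|_{\bX^d}=\sum_{|\gamma|\le d}\|[\partial_y^\gamma V]\|_E,\qquad
\|G\|_{\bY^d}=\sum_{|\gamma|\le d}\big\|\,\|\partial_y^\gamma G\|_{L^1_t}\big\|_E .
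\]
A family is \emph{band limited} if each amplitude has $y$-spectrum in $[-1,1]^n$. If the spectra lie in $[-2,2]^n$ then $[\partial^\gamma V]\les[V]^*$, so the norms with different $d$ are equivalent. The solution space is defined by
\[
\|u\|_X=\inf\{\|V\|_{\bX^0}:\ u=\Sigma V,\ V\text{ band limited}\}.
\]

\begin{lemma}\label{lS}
There is an integer $d$ such that, for all families $V$ and $G$,
\[
\|\Sigma V\|_X\les\|V\|_{\bX^d},\qquad \|L^{-1}\Sigma G\|_X\les\|G\|_{\bY^d}.
\]
\end{lemma}

\begin{proof}
Write $V=\sum_\eta e^{iy\cdot\eta}V^\eta$, where $V^\eta=e^{-iy\cdot\eta}\varphi(D-\eta)V$ is band limited. For even $d$, the kernel bound for $\varphi(D-\eta)\jb D^{-d}$ gives
\[
[V^\eta]\les\jb\eta^{-d}\sum_{|\gamma|\le d}[\partial^\gamma V]^* .
\]
The packet with index $(\xi,j)$ and amplitude $e^{iy\cdot\eta}V^\eta_{\xi,j}$ equals the packet with index $(\xi+\eta,j)$ and amplitude $e^{-it|\eta|^2}V^\eta_{\xi,j}(t,y-2t\eta)$. By \eqref{star}, the quantity \eqref{br} for the latter is $\les\jb\eta^{d_0+2}[V^\eta]_{\xi,j}^*$. For large $d$ we can sum in $\eta$ by Lemma~\ref{lE}. This proves the first bound.

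The same expansion reduces the second bound to band limited $G$. By Lemma~\ref{lE}(b) we may absorb the factors $e^{it\sigma_j}$ into the amplitudes and assume that only $j=0$ occurs. Then \eqref{LS} gives $L^{-1}\Sigma G=\Sigma V$ with $V_{\xi,0}=L^{-1}G_{\xi,0}$. For $|t|\le1$, the operators $e^{-it\Delta}$ and $\Delta e^{-it\Delta}$ act on band limited functions through uniformly Schwartz kernels. Hence $[V]\les(\|G\|_{L^1_t})^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pX}]
If $u=\Sigma V$ with $V$ band limited, then
\[
|u_\zeta(t,x)|\les\sum_{|\xi-\zeta|\les1}\sum_j[V]^*_{\xi,j}(x+2t\xi).
\]
Lemma~\ref{lE} gives the first bound. In particular $\Sigma$ has a closed kernel, so $X$ is a Banach space.

The function $e^{-it\Delta}f$ has the amplitudes $V_{\xi,0}=e^{-it\Delta}(e^{-iy\cdot\xi}f_\xi)$, which satisfy $[V]_{\xi,0}\les f_\xi^*$. Likewise $F=\Sigma G$ with $G$ band limited and $|G_{\xi,0}(t,y)|=|F_\xi(t,y-2t\xi)|$. Minkowski's inequality and Lemmas~\ref{lE} and \ref{lS} give the second bound.

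Translation by $t_0$ replaces the amplitudes by $V_{\xi,j}(t_0+t,y+2t_0\xi)$, up to constant phases, and this is covered by Lemma~\ref{lE}(a). Finally, $e^{-it\Delta}f$ is Lipschitz in time if $f$ has bounded spectrum. Such $f$ are dense in $Z$ because $q<\infty$.
\end{proof}

We end this section by integrating the product of two wave packets. Let their indices be $(\eta,j_1)$ and $(\xi,j_2)$, with $\lambda_\eta\le\lambda_\xi=\lambda$. Signs $\iota_1,\iota_2\in\{\pm1\}$ record conjugation, with $U^{(1)}=U$ and $U^{(-1)}=\bar U$. Set
\begin{gather*}
\zeta=\iota_1\eta+\iota_2\xi,\qquad \alpha=2(\eta-\zeta),\qquad\beta=2(\xi-\zeta),\\
\Omega=\iota_1|\eta|^2+\iota_2|\xi|^2-|\zeta|^2,\qquad \theta=\Omega+\iota_1\sigma_{j_1}+\iota_2\sigma_{j_2},\qquad k=\lfloor\theta/\lambda\rfloor .
\end{gather*}
The product, multiplied by $\lambda$ to account for one derivative, is
\begin{equation}\label{term}
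F=\lambda e^{i(x\cdot\zeta+t|\zeta|^2+t\theta)}g(t,x+2t\zeta),
\end{equation}
where
\begin{equation}\label{g}
g(t,y)=U^{(\iota_1)}_{\eta,j_1}(t,y+t\alpha)\,V^{(\iota_2)}_{\xi,j_2}(t,y+t\beta).
\end{equation}

To any term of the form \eqref{term} we associate a family $W$ with at most two nonzero entries. Let $\tilde g=e^{it(\theta-\lambda k)}g$. If $k=0$ we set $W_{\zeta,0}=-i\lambda\int_0^t\tilde g\,dt'$. Otherwise we set
\[
W_{\zeta,(\lambda,k)}=-\frac{\tilde g}k,\qquad
W_{\zeta,0}=\frac1k\Big(\tilde g(0)+\int_0^te^{it'\lambda k}\partial_t\tilde g\,dt'\Big).
\]
In both cases $\sum_je^{it\sigma_j}W_{\zeta,j}=-i\lambda\int_0^te^{it'\theta}g\,dt'$. By \eqref{LS},
\begin{equation}\label{LW}
L^{-1}F=\Sigma W+L^{-1}\Sigma\Delta W .
\end{equation}
Since $\lambda_\zeta\les\lambda$, each entry satisfies
\[
[W]\les\jb k^{-1}\cN(g),\qquad \cN(g)=|g(0)|+\int_0^T\big(|\partial_tg|+\lambda|g|\big)\,dt .
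\]

Now let $W$ be associated with a sum of terms \eqref{term} having the same $\lambda$. Let $H_{\zeta,k}$ be the sum of $\cN(g)$ over the terms with given $\zeta$ and $k$. Then, for $\mu\les\lambda$ and any $\cP$,
\begin{equation}\label{WH}
\|[W]\|_{\mu,\cP}\les(\lambda/\mu)^{2\e}\big\|\jb k^{2\e-\frac1q}\|H_{\zeta,k}\|_\cP\big\|_{l^q(\cA_\mu\times\Z)} .
\end{equation}
For the entries with $j\ne0$ this is the definition of $\rho_\mu$. For $j=0$ it is H\"older's inequality in $k$.

The following estimate for a positive operator controls the low-high interactions in both Theorem~\ref{tlin} and Theorem~\ref{tbil}. It is proved in Section~\ref{bilinear}, which does not depend on Sections~\ref{linear} and \ref{low}.

\begin{proposition}\label{ptubes}
Let $\mu\ll\lambda$. Let $\sU=G^*$ for some family $G$, and let $\sV$ be any nonnegative family. For $\eta\in\cA_\mu$, $\xi\in\cA_\lambda$ and $j_1,j_2\in J$ set
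\begin{equation}\label{I}
\cI(y)=\lambda\int_0^1\sU_{\eta,j_1}(y+t\alpha)\,\sV_{\xi,j_2}(y+t\beta)\,dt .
\end{equation}
Let $H'_{\zeta,k}$ be the sum of $\jb{\sigma_{j_2}/\lambda}^\e\cI$ over the indices with given $\zeta$ and $k$. Then, for all $\cP\subset\cQ_\lambda$,
\[
\big\|\|H'_{\zeta,k}\|_\cP\big\|_{l^q_{\zeta,k}}\les\mu^{s_0}\|\sU\|_\mu\|\sV\|_{\lambda,\tilde\cP}.
\]
If $\iota_2=1$, the same holds with $\beta$ replaced by $0$ in \eqref{I}.
\end{proposition}

In this situation $\lambda_\zeta\approx\lambda$. If each term satisfies $\cN(g)\les\cI$, then \eqref{WH} and Lemma~\ref{lE}(d) give
\begin{equation}\label{lh}
\|[W]\|_{\lambda'}\les\mu^{s_0}\|\sU\|_\mu\|\sV\|_\lambda,\qquad\lambda'\approx\lambda .
\end{equation}

\section{Linear estimates}\label{linear}

In this section we prove Theorem~\ref{tlin}. We use the following bounds for the coefficients, which are verified in Section~\ref{low}.

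\begin{lemma}\label{lcoef}
We have $b_\eta=0$ unless $|\eta|\les N$, and
\begin{gather}
\sum_\mu\mu^{s_0}\|b^*\|_\mu\les c_0,\label{bsmall}\\
\|\partial^\gamma a_0\|_{L^\infty}+\sup_\ell\int_\ell|\partial^\gamma a_0|\les M^C,\label{a0}\\
\|\partial_x^\gamma a_1\|_{L^\infty}+\sup_\ell\int_\ell b_\eta^*\les N^C.\label{a1}
\end{gather}
\end{lemma}

Write $B(a,\nabla v)=\ba\cdot\nabla v+\ba'\cdot\nabla\bar v$. The coefficients are matrices whose entries are linear combinations of the components of $a$ and $\bar a$. We split $\ba=\ba_0+\ba_1$ according to $a=a_0+a_1$. Set $\lambda_0=T^{-1/2}$, so that $\lambda_0\gg N$. We first remove the terms which are small on short intervals.

\begin{lemma}\label{lpert}
We have $\|\cK v-L^{-1}(\ba\cdot\nabla v)\|_X\les N^CT^{\e/2}\|v\|_X$.
\end{lemma}

\begin{proof}
By Proposition~\ref{pX} and \eqref{mult}, the term $\cB(v,a)$ contributes $TN^C$. For the same reason, the packets of $v$ with $\lambda_\xi<\lambda_0$ contribute $T\lambda_0N^C$ to $L^{-1}(\ba'\cdot\nabla\bar v)$.

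The remaining packets give low-high interactions with $\iota_2=-1$, which we estimate as in the proof of Theorem~\ref{tbil}. By Proposition~\ref{plow} and the proof of Proposition~\ref{pX}, the function $a$ has a representation of norm $\les N^C$ with $j_1=0$ and $|\eta|\les N$. Thus $|\Omega|\approx\lambda^2$, which forces $\jb k\jb{\sigma_{j_2}/\lambda}\gtrsim\lambda$. The weight in \eqref{WH} therefore satisfies
\[
\jb k^{2\e-\frac1q}\le\jb k^{-\e}\les\lambda_0^{-\e}\jb{\sigma_{j_2}/\lambda}^\e .
\]
Proposition~\ref{ptubes} now gives \eqref{lh} with the additional factor $\lambda_0^{-\e}=T^{\e/2}$.
\end{proof}

Next we approximate $L^{-1}(\ba\cdot\nabla\Sigma V)$ by $\Sigma\bK V$, where the operator $\bK=\bK_0+\bK_1$ acts on families for each $y$ separately. The first part has entries only at $j=0$:
\[
(\bK_0V)_{\xi,0}(t,y)=\int_0^t\xi\cdot\ba_0(y-2t'\xi)\sum_je^{it'\sigma_j}V_{\xi,j}(t',y)\,dt' .
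\]
For the second part, expand $\ba_1\cdot\Sigma(1_{\lambda_\xi\ge\lambda_0}i\xi V)$ into terms \eqref{term}. These have $j_1=0$ and $\iota_2=1$. In each term we replace $\beta$ by $0$ in \eqref{g}. Up to bounded constant factors, this leaves products of components of the form
\begin{equation}\label{g0}
g(t,y)=b_\eta^{(\iota_1)}(y+t\alpha)\,V_{\xi,j}(t,y).
\end{equation}
We define $\bK_1V$ as the family $W$ associated with the sum of these modified terms. Let $d'=d+n+1$.

\begin{proposition}\label{ptrans}
The operators $\bK$ and $(I-\bK)^{-1}$ are bounded on $\bX^{d'}$, with norms at most $\Theta^C$.
\end{proposition}

\begin{proof}
For a large constant $A$, consider the weight
\[
w_\xi(t,y)=\exp\Big(-A\int_0^t|\xi|\,|a_0(y-2t'\xi)|\,dt'\Big),\qquad e^{-A\Gamma_0}\le w_\xi\le1 .
\]
Define $[V]^w$ by inserting $w_\xi$ in the integral in \eqref{br}, and let $\|V\|_w=\|[V]^w\|_E$. This norm is equivalent to the $\bX^0$ norm within a factor $\Theta^A$. Differentiating $w_\xi|V_{\xi,j}|$ in time gives
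\begin{equation}\label{damp}
w_\xi(t)|V_{\xi,j}(t)|+\int_0^t|\partial_tw_\xi|\,|V_{\xi,j}|\,dt'\le[V]^w_{\xi,j}.
\end{equation}
Since $w_\xi|\xi\cdot\ba_0(y-2t\xi)|\les A^{-1}|\partial_tw_\xi|$, it follows that
\[
[\bK_0V]^w_{\xi,0}\les A^{-1}\sum_j[V]^w_{\xi,j}.
\]
By Lemma~\ref{lE}(b) we can fix $A$, independently of the data, so that $\|\bK_0V\|_w\le\frac14\|V\|_w$.

The operator $\bK_1$ changes the frequency by $O(N)$. As a function of $\xi\in\R^n$, the exponent in $w_\xi$ has Lipschitz constant
\[
\les T\Big(\|a_0\|_{L^\infty}+\sup_\ell\int_\ell|\nabla a_0|\Big)\les TM^C\le N^{-1}.
\]
Hence $w_\zeta\approx w_\xi$ in each term \eqref{g0}. Let $\cN^w(g)$ denote $\cN(g)$ with $w_\zeta$ inserted in the integral. We have
\[
|\partial_tg|+\lambda|g|\les b_\eta^*(y+t\alpha)\big(\lambda|V_{\xi,j}|+|\partial_tV_{\xi,j}|\big)(t,y).
\]
Also $\sup_{0\le t\le1}b_\eta^*(y+t\alpha)\les\lambda\int_0^1b_\eta^*(y+t\alpha)\,dt$ by \eqref{star}. Together with \eqref{damp} this gives
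\[
\cN^w(g)(y)\les\lambda\int_0^1b_\eta^*(y+t\alpha)\,dt\ [V]^w_{\xi,j}(y).
\]
The right side is \eqref{I} with $\beta=0$, $\sU=b^*$ and $\sV=[V]^w$. The bounds for $W$ and $\partial_tW$ which led to \eqref{WH} are pointwise in time, so they also hold with the weight. Thus \eqref{lh} and \eqref{bsmall} give $\|\bK_1V\|_w\les c_0\|V\|_w$. We fix $c_0$ so that $\|\bK V\|_w\le\frac12\|V\|_w$.

It remains to include derivatives. By the Leibniz rule, $\partial^\gamma\bK V-\bK\partial^\gamma V$ is a sum of operators of the same form, with differentiated coefficients, applied to lower order derivatives of $V$. By \eqref{a0}, \eqref{lh} and $|\partial^\gamma b|\les b^*$, these operators have norm $\les M^C$ on $\bX^0$. Their norm with respect to $\|\cdot\|_w$ is therefore at most $\Theta^C$. For $C'$ large, $\bK$ then has norm at most $\frac34$ with respect to
\[
\sum_{|\gamma|\le d'}\Theta^{-C'|\gamma|}\|\partial^\gamma V\|_w .
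\]
The Neumann series completes the proof.
\end{proof}

\begin{proposition}\label{perr}
We have
\[
\|L^{-1}(\ba\cdot\nabla\Sigma V)-\Sigma\bK V\|_X\les N^CT^{1/2}\|V\|_{\bX^{d'}}.
\]
\end{proposition}

\begin{proof}
By \eqref{LS} and \eqref{LW}, the difference is $L^{-1}\Sigma G$, where $G$ has four parts. By Lemma~\ref{lS} it suffices to bound them in $\bY^d$. The first three are
\[
\Delta\bK V,\qquad \ba(t,y-2t\xi)\cdot\nabla V_{\xi,j},\qquad 1_{\lambda_\xi<\lambda_0}\,i\xi\cdot\ba_1(t,y-2t\xi)V_{\xi,j}.
\]
We bound each time integral by $T$ times the supremum. By Lemma~\ref{lcoef} and Proposition~\ref{ptrans}, these parts have norm $\les T\lambda_0N^C\|V\|_{\bX^{d'}}$.

The last part comes from dropping $\beta$. Up to bounded factors independent of $y$, it consists of the amplitudes
\[
\lambda\,b_\eta^{(\iota_1)}(y+t\alpha)\big(V_{\xi,j}(t,y+t\beta)-V_{\xi,j}(t,y)\big),
\]
placed at $(\xi+\iota_1\eta,j)$. Here $|\alpha|\approx\lambda$ and $|t\beta|\les TN\le1$. We use the mean value theorem, the local embedding $W^{n,1}\subset L^\infty$ and \eqref{a1}. They show that the $L^1_t$ norms of this amplitude and of its first $d$ derivatives are
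\[
\les TN^C\sum_{|\gamma|\le d'}[\partial^\gamma V]^*_{\xi,j}(y).
\]
There are $O(N^n)$ values of $\eta$, so Lemma~\ref{lE} finishes the proof.
\end{proof}

We can now prove Theorem~\ref{tlin}. Given $f\in X$, choose a band limited family $G$ with $f=\Sigma G$ and $\|G\|_{\bX^{d'}}\les\|f\|_X$. Let $V=(I-\bK)^{-1}G$ and $v=\Sigma V$. Then $\|v\|_X\le\Theta^C\|f\|_X$. By Lemma~\ref{lpert} and Proposition~\ref{perr},
\[
\|(I-\cK)v-f\|_X=\|\Sigma\bK V-\cK\Sigma V\|_X\les N^CT^{\e/2}\|f\|_X .
\]
This is at most $\frac12\|f\|_X$ when $T$ is below a large negative power of $N$. Iterating, we solve $(I-\cK)v=f$ with $\|v\|_X\le\Theta^{C_0}\|f\|_X$.

The same argument applies to $I-z\cK$, uniformly in $z\in[0,1]$. So whenever $I-z\cK$ is invertible, its inverse has norm at most $\Theta^{C_0}$. The operator $\cK$ is bounded by Theorem~\ref{tbil}. Starting from $z=0$ and using Neumann series in steps of a fixed size, we obtain invertibility at $z=1$. Each step preserves the closed invariant subspaces of $\cK$. \qed

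\section{Low frequency bounds}\label{low}

\begin{proof}[Proof of Lemma~\ref{lcoef}]
The symbols of $S_{\le N}$ and $S_{\le N_0}$ have uniformly bounded derivatives. Hence
\[
|b_\eta|+\jb\eta^{-|\gamma|}|\partial^\gamma(a_0)_\eta|\les(u_0)_\eta^* .
\]
Moreover $b_\eta=0$ unless $N_0\les\jb\eta\les N$. Therefore
\[
\sum_\mu\mu^{s_0}\|b^*\|_\mu\les\sum_{\mu\gtrsim N_0}\mu^{-2\delta}M\les c_0 .
\]
By \eqref{star}, \eqref{line} and $s>1/p'$, the supremum and the line integrals of $(u_0)_\eta^*$ are $\les M$. Summing over $|\eta|\les N_0\le M^C$ gives \eqref{a0}. Summing over $|\eta|\les N$ gives \eqref{a1}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{plow}]
The bound for $\Gamma_0$ is contained in \eqref{a0}. The function $u_0-a(0)$ has $Z^s$ norm $\les M$ and involves only frequencies $\lambda\gtrsim N$. There $\omega(\lambda)\les N^{-\delta}\lambda^s$, which gives the second bound.

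By \eqref{LS} we have $La=-\Delta a_0-\Sigma\Delta b$. So $a(t)$, $\nabla a(t)$ and $La(t)$ have $Z$ norm $\les N^C$. The quadratic term is bounded by \eqref{mult} and Lemma~\ref{lcoef}.
\end{proof}

\section{The bilinear estimate}\label{bilinear}

In this section we prove Theorem~\ref{tbil} and Proposition~\ref{ptubes}. Let $u=\Sigma U$ and $v=\Sigma V$, with $U$ and $V$ band limited.

By density we may assume that only finitely many frequencies occur. In that case $B(u,\nabla v)$ has bounded spectrum and is bounded in $Z$, by \eqref{mult}. Hence $\cB(u,v)$ is Lipschitz in time with values in $Z$, and its $X$ norm on $[0,T']$ is $O(T')$. The last two assertions of Theorem~\ref{tbil} therefore follow from the bilinear bound by approximation.

By \eqref{LS}, a derivative replaces $V$ by a band limited family for which the quantity \eqref{br} is $\les\lambda_\xi[V]^*$. It is thus enough to consider the sum of the terms \eqref{term}, \eqref{g} over $\lambda_\eta\le\lambda_\xi$, with bounded coefficients. The associated family $W$ has spectra in $[-2,2]^n$. By \eqref{LW} and Lemma~\ref{lS} we need to show that
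\[
\|[W]\|_E\les\|\sU\|_E\|\sV\|_E,\qquad \sU=[U]^*,\quad\sV=[V]^* .
\]

We restrict $\xi$ to $\cA_\lambda$. For $\eta\in\cA_\mu$ with $\mu\ll\lambda$ we will prove \eqref{lh}. For $\eta\in\cA_{\lambda_1}$ with $\lambda_1\approx\lambda$ we will prove
\begin{equation}\label{hh}
\|[W]\|_\mu\les\lambda^{s_0+5\e}(\lambda/\mu)^{s_0}\|\sU\|_{\lambda_1}\|\sV\|_\lambda,\qquad\mu\les\lambda .
\end{equation}
These two bounds suffice, because $\omega(\lambda)\lambda^{-s_0-\delta}$ is increasing and at least one. Indeed, $\sum_\mu\mu^{s_0}\|\sU\|_\mu\les\|\sU\|_E$, while
\[
\omega(\mu)\,\omega(\lambda)^{-2}\lambda^{s_0+5\e}(\lambda/\mu)^{s_0}\les(\mu/\lambda)^\delta\lambda^{5\e-\delta}
\]
is summable over $\mu\les\lambda$.

We begin with a single pair of packets, and omit their indices.

\begin{lemma}\label{lpair}
The function \eqref{g} satisfies $\cN(g)\les\cI$. If $\lambda_\eta\approx\lambda$ and $\cP\subset\cQ_\lambda$, then
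\begin{equation}\label{pair}
\|\cN(g)\|_\cP\les\lambda^{\frac1{p'}}\Big(\frac\lambda{\jb{\xi-\eta}}\Big)^{\frac1p}\|\sU\|_{\tilde\cP}\|\sV\|_{\tilde\cP}.
\end{equation}
If in addition $(j_1,j_2)\ne(0,0)$, the factor in parentheses can be omitted.
\end{lemma}

\begin{proof}
For $0\le l<\lambda$ let $t_l=l/\lambda$ and $I_l=[t_l,t_{l+1}]\cap[0,T]$. Set
\[
\sU^l=\int_{I_l}\big(\lambda U^*+(\partial_tU)^*\big)\,dt,\qquad \sV^l=\int_{I_l}(\partial_tV)^*\,dt .
\]
We have $|\alpha|+|\beta|\les\lambda$, and the amplitudes are band limited. The product rule and \eqref{star} therefore give
\begin{equation}\label{Ng}
\begin{split}
\cN(g)(y)\les\sU(y)\sV(y)+\sum_l\Big(&\sU^l(y+t_l\alpha)\sV(y+t_l\beta)\\
&+\sU(y+t_l\alpha)\sV^l(y+t_l\beta)\Big).
\end{split}
\end{equation}
Since $\sU^l\les\sU$ and $\sV^l\les\sV$, another use of \eqref{star} gives $\cN(g)\les\cI$.

Let $P\in\cP$, and let $\tilde P$ be its $C\lambda$ neighborhood. H\"older's inequality in $t$ and the substitution $z=y+t\beta$ give
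\begin{align*}
\|\cI\|_{L^p(P)}^p&\le\lambda^p\int_{\tilde P}\sV(z)^p\int_0^1(1_{\tilde P}\sU^p)(z+2t(\eta-\xi))\,dt\,dz .
\end{align*}
By \eqref{star}, after a slight enlargement of $\tilde P$, the inner integral is $\les\jb{\xi-\eta}^{-1}\|\sU\|_{L^p(\tilde P)}^p$. Taking $p$-th roots and summing over $P$ gives \eqref{pair}.

Suppose that $j_1\ne0$; the case $j_2\ne0$ is symmetric. Then \eqref{br} gives $\sum_l\sU^l\les\sU$, so
\[
\sum_l\|\sU^l\|_{L^p(\tilde P)}\le\lambda^{\frac1{p'}}\Big\|\sum_l\sU^l\Big\|_{L^p(\tilde P)}\les\lambda^{\frac1{p'}}\|\sU\|_{L^p(\tilde P)}.
\]
The same holds for $\sV^l$. In each term of \eqref{Ng} we put the other factor in $L^\infty$, which is controlled by its local $L^p$ norm through \eqref{star}. This proves the last assertion.
\end{proof}

{\bf Case 1: low-high interactions.} By Lemma~\ref{lpair}, the bound \eqref{lh} is a consequence of Proposition~\ref{ptubes}.

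\begin{proof}[Proof of Proposition~\ref{ptubes}]
In both versions of the statement we have
\begin{equation}\label{dir}
\alpha=-2\iota_2\xi+O(\mu),\qquad\alpha-\beta=-2\xi+O(\mu).
\end{equation}
We argue by duality. Let $h_{\zeta,k}\ge0$ be supported in the cubes of $\cP$, and suppose that the numbers $c_{\zeta,k}=\sup_{P\in\cP}\|h_{\zeta,k}\|_{L^{p'}(P)}$ have $l^{q'}$ norm at most one. We must bound the sum of $\jb{\sigma_{j_2}/\lambda}^\e\int\cI h_{\zeta,k}$, where
\[
\int\cI h_{\zeta,k}=\lambda\int_0^1\!\!\int\sU_{\eta,j_1}(z+t(\alpha-\beta))\,\sV_{\xi,j_2}(z)\,h_{\zeta,k}(z-t\beta)\,dz\,dt .
\]
Only points $z$ in cubes $P\in\tilde\cP$ contribute.

Fix $\xi$, $j_2$ and $P$. Partition $P$ into its intersections $\tau$ with parallel tubes of width $\mu$ and direction $\xi$. Let $\tilde\tau$ be the $C\mu$ neighborhood of $\tau+[-4,4]\xi$. The sets $\tilde\tau$ have bounded overlap and lie within distance $O(\lambda)$ of $P$. By \eqref{dir}, for $z\in\tau$ all three functions are evaluated in $\tilde\tau$. Define
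\[
\kappa_\tau(\eta,j_1)=\sup_\ell\int_{\ell\cap\tilde\tau}\sU_{\eta,j_1}.
\]
The cubes of $\cQ_\mu$ near $\tilde\tau$ belong to $O(1)$ collections $\cQ_\mu(\ell')$, and these do not depend on $\eta$ or $j_1$. Hence \eqref{line} gives
\begin{equation}\label{kappa}
\|\rho_\mu(j_1)\kappa_\tau(\eta,j_1)\|_{l^q(\cA_\mu\times J)}\les\mu^{\frac1{p'}}\|\sU\|_\mu .
\end{equation}

Apply H\"older's inequality with respect to the measure $\lambda\sU\,dz\,dt$. In the factor containing $h$ we return to the variable $y=z-t\beta$. Since $|\alpha|\approx|\alpha-\beta|\approx\lambda$, both time integrals are $\les\kappa_\tau$. So the contribution of $z\in\tau$ is
\[
\les\kappa_\tau(\eta,j_1)\,\|\sV_{\xi,j_2}\|_{L^p(\tau)}\|h_{\zeta,k}\|_{L^{p'}(\tilde\tau)} .
\]
By \eqref{kappa}, its sum over $\eta$ and $j_1$ is
\[
\les\mu^{\frac1{p'}}\|\sU\|_\mu\|\sV_{\xi,j_2}\|_{L^p(\tau)}\Big(\sum_{\eta,j_1}\rho_\mu(j_1)^{-q'}\|h_{\zeta,k}\|_{L^{p'}(\tilde\tau)}^{q'}\Big)^{\frac1{q'}} .
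\]
We sum over $\tau$ by H\"older's inequality. Since $p'\ge q'$, Minkowski's inequality moves the $l^{p'}_\tau$ norm inside the last sum. Summing also over $P$, we obtain the bound
\[
\mu^{\frac1{p'}}\|\sU\|_\mu\|\sV_{\xi,j_2}\|_{\tilde\cP}\Big(\sum_{\eta,j_1}\rho_\mu(j_1)^{-q'}c_{\zeta,k}^{q'}\Big)^{\frac1{q'}} .
\]
By H\"older's inequality in $(\xi,j_2)$, it remains to show that
\begin{equation}\label{count}
\sum_{j_1,j_2}\Big(\frac{\jb{\sigma_{j_2}/\lambda}^\e}{\rho_\mu(j_1)\rho_\lambda(j_2)}\Big)^{q'}\sum_{\xi,\eta}c_{\zeta,k}^{q'}\les\mu^{n-1}.
\end{equation}

Fix $j_1$, $j_2$, $\zeta$ and $k$. Then $\eta$ determines $\xi$, and
\[
\Omega=\iota_1|\eta|^2+\iota_2|\zeta-\iota_1\eta|^2-|\zeta|^2
\]
lies in a fixed interval of length $\lambda$. We have $\nabla_\eta\Omega=-2\iota_1\iota_2\zeta+O(\mu)$, so one partial derivative has size $\gtrsim\lambda$ throughout $\{|\eta|\le2\mu\}$. Hence there are $O(\mu^{n-1})$ choices of $\eta$. Now \eqref{count} follows from \eqref{rho}.
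\end{proof}

It remains to prove \eqref{hh}. Fix an admissible $\cP\subset\cQ_\lambda$ and indices $j_1,j_2$. Put
\[
\mathsf u_\eta=\|\sU_{\eta,j_1}\|_{\tilde\cP},\qquad\mathsf v_\xi=\|\sV_{\xi,j_2}\|_{\tilde\cP},
\]
and form $H_{\zeta,k}$ from the terms with these $j_1,j_2$. It suffices to show that
\begin{equation}\label{hh2}
\big\|\jb k^{2\e-\frac1q}\|H_{\zeta,k}\|_\cP\big\|_{l^q(\cA_\mu\times\Z)}\les\lambda^{s_0+3\e}(\lambda/\mu)^{\frac{n-1}{q'}}\|\mathsf u\|_{l^q}\|\mathsf v\|_{l^q}.
\end{equation}
Indeed, we can then sum over $j_1,j_2$ by \eqref{rho}, and conclude by \eqref{WH} and Lemma~\ref{lE}(c),(d). Below, $\sum'$ denotes the sum over the pairs $(\eta,\xi)$ which give a fixed $(\zeta,k)$.

\medskip
{\bf Case 2: high-high interactions with $\iota_1=-\iota_2$.} The two frequencies are comparable, so by symmetry we may take $\iota_2=-1$. Then $\zeta=\eta-\xi$ and $\Omega=2\xi\cdot\zeta$. For fixed $(\zeta,k)$ there are $O(\lambda^n/\mu)$ choices of $\xi$. For fixed $(\xi,k)$ there are $O(\mu^{n-1})$ choices of $\zeta\in\cA_\mu$. Since $q\ge2$, H\"older's inequality gives
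\[
{\sum}'\mathsf u_\eta\mathsf v_\xi\les(\lambda^n/\mu)^{1-\frac2q}\|\mathsf u\|_{l^q}\Big({\sum}'\mathsf v_\xi^q\Big)^{\frac1q}.
\]
The $l^q_\zeta$ norm of the last factor is $\les\mu^{(n-1)/q}\|\mathsf v\|_{l^q}$. The index $k$ takes $O(\lambda)$ values, and on these the $l^q$ norm of $\jb k^{2\e-1/q}$ is $\les\lambda^{2\e}$. Using \eqref{pair} with $\jb{\xi-\eta}\approx\mu$, we bound the left side of \eqref{hh2} by
\[
\lambda^{s_0+2\e}(\lambda/\mu)^{\frac1p+1-\frac{n+1}q}\|\mathsf u\|_{l^q}\|\mathsf v\|_{l^q}.
\]
The exponent of $\lambda/\mu$ is at most $\frac{n-1}{q'}$ exactly when $\frac1p\le n-2+\frac2q$. This holds by \eqref{pq}.

\medskip
{\bf Case 3: high-high interactions with $\iota_1=\iota_2=\iota$.} Now
\[
\Omega=\Big(\frac\iota2-1\Big)|\zeta|^2+\frac\iota2|\xi-\eta|^2 .
\]
At the cost of a factor $\lambda^\e$, we restrict to $\jb{\xi-\eta}\approx\nu$ for one dyadic $\nu\les\lambda$. For fixed $(\zeta,k)$, the pair is determined by $\xi-\eta$, and $|\xi-\eta|^2$ lies in an interval of length $2\lambda$. The number of pairs is therefore $\les R_\nu=\nu^{n-2}\min\{\nu^2,\lambda\}$. By H\"older's inequality,
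\[
\Big\|{\sum}'\mathsf u_\eta\mathsf v_\xi\Big\|_{l^q_{\zeta,k}}\les R_\nu^{1/q'}\|\mathsf u\|_{l^q}\|\mathsf v\|_{l^q}.
\]
If $\nu\approx\lambda$ or $(j_1,j_2)\ne(0,0)$, then Lemma~\ref{lpair} contributes only the factor $\lambda^{1/p'}$. In that case \eqref{hh2} follows from $R_\nu\les\lambda^{n-1}$.

Otherwise $\nu\ll\lambda$ and $\theta=\Omega$. Then $|\zeta|\approx\lambda$ and $|k|\approx\lambda$, so it suffices to check that
\[
\lambda^{-\frac1q}(\lambda/\nu)^{\frac1p}R_\nu^{1/q'}\les\lambda^{\frac{n-1}{q'}} .
\]
For $n\ge3$ we use $R_\nu\le\nu^{n-2}\lambda$. The left side is then at most
\[
\lambda^{\frac2{q'}}\nu^{\frac{n-2}{q'}-1}\le\lambda^{\frac2{q'}}\nu^{\frac{n-3}{q'}}\le\lambda^{\frac{n-1}{q'}} .
\]
For $n=2$ we use $\frac1p\le\frac2q$ and $R_\nu^{1/q'}\le\nu^{2/q}\lambda^{1-2/q}$, which give the bound $\lambda^{1/q'}$. This completes the proof of Theorem~\ref{tbil}. \qed

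\section{Sharpness of the thresholds}

In this section we prove Theorem~\ref{tsharp}. As in Mizohata's argument, a fast wave is sent along a line on which the integral of the coefficient is large. To isolate the quadratic term we use data with spectrum in a half-space. This is a known device in ill-posedness proofs; for results on $u\partial_xu$ in one dimension compare \cite{Christ,KO1}.

Write $x=(x_1,x')$. Take nonzero functions $\psi$ on $\R$ and $h$ on $\R^{n-1}$, with $\hat\psi\in C_c^\infty(-1,1)$ and $\hat h\in C_c^\infty(\{1<\xi_2<\frac{11}{10}\})$. For large $\mu$ and $1\le R\le\mu$ let
\[
\Phi(x)=\psi(x_1/R)\,h(\mu x'),\qquad \varrho=R^{\frac1p}\mu^{-\frac{n-1}{q'}} .
\]
Only $O(\mu^{n-1})$ of the pieces $\Phi_\xi$ are nonzero, and for every $K$ they satisfy
\begin{equation}\label{Phi}
|\Phi_\xi(x)|\les_K\mu^{1-n}\jb{x_1/R}^{-K}\jb{x'}^{-K}.
\end{equation}
We also have the lower bound
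\begin{equation}\label{Philow}
\|\Phi\|_{M^0_{p,q}}\gtrsim\varrho .
\end{equation}
Indeed, this norm factors because $\varphi$ is a tensor product. The factor in $x_1$ has $O(1)$ pieces and $L^p$ norm $\approx R^{1/p}$. The pieces of the factor in $x'$ are
\[
\mu^{1-n}e^{ix'\cdot\xi'}\big(\hat h(\xi'/\mu)\check\varphi(x')+O(\mu^{-1})\big),
\]
with the error measured in the Schwartz class. This proof of \eqref{Philow} works for any nonzero Schwartz functions $\psi,h$ with compact spectrum.

Take $R=\mu$ and $A=\mu^{(s_{p,q}-s)/2}$. For an integer $\lambda\gg\mu$ let
\[
u_0=f+g,\qquad f=AR^{-1}\Phi,\qquad g=A^{-\frac12}\lambda^{-s}\varrho^{-1}e^{i\lambda x_1}\Phi .
\]
By \eqref{Phi},
\[
\|f\|_{Z^s}\les AR^{-1}\mu^s\varrho=A^{-1},\qquad\|g\|_{Z^s}\les A^{-\frac12}.
\]

Suppose that $u\in X^{s_1}$ is a solution on $[0,\sigma]$. It is bounded in $Z^{s_1}$, so by uniqueness it is obtained from finitely many steps of the construction in Section~\ref{pert}. By (I), its spatial spectrum lies in $\{\xi_2\ge\mu\}$. Let $u^0=e^{-it\Delta}u_0$. The equation shows that $u-u^0$ has spectrum in $\{\xi_2\ge2\mu\}$. It then shows that $u-u^0-\cB(u^0,u^0)$ has spectrum in $\{\xi_2\ge3\mu\}$. Hence, in the frequency region
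\[
|\xi_1-\lambda|<\lambda/2,\qquad\tfrac32\mu<\xi_2<\tfrac52\mu,
\]
the solution agrees exactly with
\[
v=L^{-1}\partial_1\big(e^{-it\Delta}f\cdot e^{-it\Delta}g\big).
\]
The spectrum of $v$ lies well inside this region, so $\|u(t)\|_{Z^s}\gtrsim\|v(t)\|_{Z^s}$.

We evaluate $v$ at the time $t=R/\lambda$. By \eqref{LS},
\[
v(t,x)=A^{-\frac12}\lambda^{-s}\varrho^{-1}e^{i(\lambda x_1+t\lambda^2)}G_\lambda(x+2Re_1),
\]
where
\[
G_\lambda=\int_0^te^{-i(t-t')\Delta}(\lambda-i\partial_1)\Big((e^{-it'\Delta}f)(\cdot-2t'\lambda e_1)\,e^{-it'\Delta}\Phi\Big)\,dt' .
\]
Fix $\mu$, substitute $t'=R\tau/\lambda$, and let $\lambda\to\infty$. In the Schwartz class,
\[
G_\lambda(y)\to A\,\psi_1(y_1/R)\,h^2(\mu y'),\qquad \psi_1(z)=\psi(z)\int_0^1\psi(z-2\tau)\,d\tau .
\]
The function $\psi_1$ is a product of two nonzero entire functions, so \eqref{Philow} applies to the limit. As $\lambda\to\infty$, the dyadic cubes of side $\approx\lambda$ with a vertex at the origin exhaust $\R^n$. Therefore, in each of the three spaces,
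\[
\liminf_{\lambda\to\infty}\|v(R/\lambda)\|_{Z^s}\gtrsim A^{\frac12}.
\]
Choosing first $\mu$ and then $\lambda$ large proves the first assertion of Theorem~\ref{tsharp}.

For the second assertion we may assume that $r$ is an even integer. We use the same data with
\[
R=1,\qquad\varrho=\mu^{-\frac{n-1}2},\qquad A=\mu^{\frac12(\frac{n-1}2-s)}.
\]
Then $\|\jb x^ru_0\|_{H^s}\les A^{-1/2}$. The same limit gives $\|u(1/\lambda)\|_{H^s}\ge\|v(1/\lambda)\|_{H^s}\gtrsim A^{1/2}$ for large $\lambda$. \qed

\begin{thebibliography}{99}

\bibitem{B1} I.~Bejenaru, \emph{Quadratic nonlinear derivative Schr\"odinger equations. Part I}, Int. Math. Res. Pap. (2006), Art. ID 70630.

\bibitem{B2} I.~Bejenaru, \emph{Quadratic nonlinear derivative Schr\"odinger equations. Part II}, Trans. Amer. Math. Soc. \textbf{360} (2008), 5925--5957.

\bibitem{BT} I.~Bejenaru and D.~Tataru, \emph{Large data local solutions for the derivative NLS equation}, J. Eur. Math. Soc. \textbf{10} (2008), 957--985; arXiv:math/0610092.

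\bibitem{BO} \'A.~B\'enyi and K.~A.~Okoudjou, \emph{Local well-posedness of nonlinear dispersive equations on modulation spaces}, Bull. Lond. Math. Soc. \textbf{41} (2009), 549--558.

\bibitem{Ch} H.~Chihara, \emph{Local existence for semilinear Schr\"odinger equations}, Math. Japon. \textbf{42} (1995), 35--51.

\bibitem{Christ} M.~Christ, \emph{Illposedness of a Schr\"odinger equation with derivative nonlinearity}, preprint.

\bibitem{Doi} S.~Doi, \emph{On the Cauchy problem for Schr\"odinger type equations and the regularity of solutions}, J. Math. Kyoto Univ. \textbf{34} (1994), 319--328.

\bibitem{F} H.~G.~Feichtinger, \emph{Modulation spaces on locally compact abelian groups}, technical report, University of Vienna, 1983.

\bibitem{KPV} C.~E.~Kenig, G.~Ponce and L.~Vega, \emph{Smoothing effects and local existence theory for the generalized nonlinear Schr\"odinger equations}, Invent. Math. \textbf{134} (1998), 489--545.

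\bibitem{KO1} T.~Kondo and M.~Okamoto, \emph{Norm inflation for quadratic derivative fractional nonlinear Schr\"odinger equations}, arXiv:2601.20294.

\bibitem{KO2} T.~Kondo and M.~Okamoto, \emph{A sharp criterion for well-posedness of semilinear Schr\"odinger equations on the real line}, arXiv:2610.21734.

\bibitem{MMT} J.~L.~Marzuola, J.~Metcalfe and D.~Tataru, \emph{Quasilinear Schr\"odinger equations III: large data and short time}, Arch. Ration. Mech. Anal. \textbf{242} (2021), 1119--1175.

\bibitem{Mi} S.~Mizohata, \emph{On the Cauchy problem}, Academic Press, 1985.

\bibitem{PT} B.~Pineau and M.~A.~Taylor, \emph{Low regularity solutions for the general quasilinear ultrahyperbolic Schr\"odinger equation}, arXiv:2310.19221.

\bibitem{Sh} J.~Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 685--696.

\bibitem{WHH} B.~Wang, L.~Han and C.~Huang, \emph{Global well-posedness and scattering for the derivative nonlinear Schr\"odinger equation with small rough data}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 2253--2281.

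\end{thebibliography}

\end{document}
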